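\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the $L^1$ estimate for half-space discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\dd{\mathrm{d}}
\def\PPP{\mathcal{P}}
\def\GGG{\mathcal{G}}
\def\Ee{\mathbb{E}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\card{\mathrm{card}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $P_{\sigma,r}$ be the part of the cube $[-1,1]^d$ on which $t\cdot\sigma\le r$. Using only finite Fourier sums, we show that for every $N\ge2$ some set $\PPP$ of $N$ points in the cube satisfies
\[
\int_{\Sigma_{d-1}}\sup_{r\in\Rr}
\bigl|\card(\PPP\cap P_{\sigma,r})-N2^{-d}|P_{\sigma,r}|\bigr|\,\dd\sigma
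\le c_d(\log N)^d.
\]
This contains the main theorem of Chen and Travaglini, in which $N$ is the $d$-th power of an odd integer and the supremum stands outside the integral. We also show that the cubic grid used in their argument does not satisfy the estimate when $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

How accurately can $N$ points in a convex body record the volumes of the pieces cut off by hyperplanes? The question originates with Roth, who asked it for the disc. There the largest error cannot stay bounded, as Beck~\cite{beck} proved. Alexander~\cite{alexander} showed that even the root mean square error is at least of order $N^{1/4}$, and Matou\v{s}ek~\cite{mat95} obtained a matching upper bound for the largest error.

The mean absolute error can be far smaller. Beck and Chen~\cite{BC} made it $O((\log N)^2)$ in every planar convex body. For the cube in $\Rr^d$, Chen and Travaglini~\cite[Theorem~1]{CT} stated the bound $O((\log N)^d)$ for the mean over directions, uniformly in the distance of the hyperplane from the centre. Their estimate has recently been used in the study of sliced Wasserstein distances~\cite{NS}. The argument in~\cite{CT} applies Poisson summation to a cubic grid, and then runs an induction over faces with the divergence theorem. We give a short elementary proof with another point set. The change of point set turns out to be necessary in dimension three and above.

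The closest earlier method is that of Colzani, Gigante and Travaglini~\cite[Corollary~19]{CGT}. For prime $N$, they find a lattice point set with discrepancy $O((\log N)^d)$ for polyhedra whose facet directions lie in a given finite set. They combine a general Erd\H{o}s--Tur\'an inequality with estimates for Fourier transforms of polyhedra. Like them, we average over lattices modulo a prime, a device due to Korobov and Hlawka; see \cite[Chapters 3 and~5]{nied} for this and for the use of finite Fourier sums. We need neither of their two analytic tools. Instead we expand one half-space at a time, at the cost of one logarithm each, and note that $d$ half-spaces at a time suffice. Reductions of polytopes to such corners appear in Matou\v{s}ek~\cite{mat99} and Nikolov~\cite{nikolov}. Ours is a single polynomial identity, of the kind familiar from algebraic proofs of the Sauer--Shelah lemma.

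\section{Main Results}\label{sec:2}

Let $d\ge2$ and $Q=[-1,1]^d$, and let $\dd\sigma$ be normalized surface measure on the unit sphere $\Sigma_{d-1}$. For a set $\PPP$ of $N$ points in $Q$ and a measurable set $A\subset Q$, put\footnote{Here $|A|$ is the volume of $A$, and later $\chi_A$ is its characteristic function. Constants $c$ are absolute, constants $c_d$ depend only on $d$, and both may change from line to line.}
\[
D(\PPP;A)=\card(\PPP\cap A)-N2^{-d}|A|,
\qquad
P_{\sigma,r}=\{t\in Q:t\cdot\sigma\le r\}.
\]

\begin{theorem}\label{th:1}
For every integer $N\ge2$, some set $\PPP$ of $N$ points in $Q$ satisfies
\[
\int_{\Sigma_{d-1}}\sup_{r\in\Rr}|D(\PPP;P_{\sigma,r})|\,\dd\sigma\le c_d(\log N)^d.
\]
\end{theorem}

Taking $N=(2M+1)^d$ and moving the supremum outside the integral gives \cite[Theorem~1]{CT}.

We derive Theorem~\ref{th:1} from a statement about integer points. Let $p$ be a prime. For $g=(1,g_2,\ldots,g_d)$ with $g_j\in\{0,\ldots,p-1\}$, consider the lattice
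\[
\Lambda_g=\{x\in\Zz^d:x_j\equiv g_jx_1\ (\mathrm{mod}\ p)\text{ for }j=2,\ldots,d\},
\]
and for a finitely supported function $f$ on $\Zz^d$ put
\[
\Delta_g(f)=\sum_{x\in\Lambda_g}f(x)-p^{1-d}\sum_{x\in\Zz^d}f(x).
\]
The average over the $p^{d-1}$ choices of $g$ is denoted by $\Ee$.

\begin{theorem}\label{th:2}
Let $B=\prod_{j=1}^d\{0,\ldots,n_j-1\}$, where $1\le n_j\le p$, and let $a\in\Zz^d$ satisfy $\max_j|a_j|\le2p$. Then
\[
\Ee\sup_{\beta\in\Rr}\bigl|\Delta_g(\chi_{\{x\in B:\,a\cdot x\le\beta\}})\bigr|
\le c_d(\log p)^d.
\]
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{th:1}]
By Bertrand's postulate there is a prime $p$ with $N\le p\le2N$. Take $n_1=N$ and $n_2=\ldots=n_d=p$, and divide $Q$ into the cells
\[
Q_x=\prod_{j=1}^d\Bigl[-1+\frac{2x_j}{n_j},\,-1+\frac{2x_j+2}{n_j}\Bigr],
\qquad x\in B.
\]
Let $\PPP_g$ consist of the centres of the cells with $x\in B\cap\Lambda_g$. There is exactly one such $x$ for each value of $x_1$, so $\PPP_g$ has $N$ points.

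Fix $\sigma$, and put
\[
a_j=\lfloor2N^2\sigma_j/n_j\rfloor,
\qquad
\ell(x)=N^{-2}a\cdot x-(\sigma_1+\ldots+\sigma_d),
\qquad
\delta=4d/N.
\]
Then $|a_j|\le2p$, and
\[
|t\cdot\sigma-\ell(x)|\le d\,(pN^{-2}+2N^{-1})\le\delta
\qquad\text{for }t\in Q_x.
\]
Let $U_s$ be the union of the cells with $\ell(x)\le s$. We have $U_{r-\delta}\subset P_{\sigma,r}\subset U_{r+\delta}$. The difference $U_{r+\delta}\setminus U_{r-\delta}$ lies in the slab $\{t\in Q:|t\cdot\sigma-r|\le2\delta\}$, whose volume is at most $c_d/N$. Hence
\[
\sup_r|D(\PPP_g;P_{\sigma,r})|\le\sup_s|D(\PPP_g;U_s)|+c_d.
\]
Since $N2^{-d}|Q_x|=p^{1-d}$, we have $D(\PPP_g;U_s)=\Delta_g(\chi_{\{x\in B:\,\ell(x)\le s\}})$. Theorem~\ref{th:2} therefore gives
\[
\Ee\sup_r|D(\PPP_g;P_{\sigma,r})|\le c_d(\log N)^d
\qquad\text{for every }\sigma.
\]
The supremum may be taken over rational $r$, so it is measurable in $\sigma$. Integrate over $\sigma$, and choose a $g$ for which the integral does not exceed its average.
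\end{proof}

\begin{remark}
The same proof works with any Borel probability measure on the directions in place of $\dd\sigma$. Only the choice of $g$ depends on the measure.
\end{remark}

Section~\ref{sec:3} bounds the error for a single exponential and divides the proof of Theorem~\ref{th:2} into two cases, which are settled in Sections \ref{sec:4} and~\ref{sec:5}. Section~\ref{sec:6} concerns the cubic grid and is not needed for the proof.

\section{Exponential Sums and Averaging}\label{sec:3}

Write $e(y)=\exp(2\pi\mathrm{i}y)$ and $y_+=\max\{y,0\}$. We use the weight of de la Vall\'ee Poussin,
\[
\varphi(s)=2\Bigl(1-\frac{|s|}{2p}\Bigr)_+-\Bigl(1-\frac{|s|}{p}\Bigr)_+,
\qquad
\Phi(x)=\varphi(x_1)\ldots\varphi(x_d).
\]
Thus $\Phi=1$ on $B$, and $\Phi=0$ outside $[-2p,2p]^d$. The polynomial $V(y)=\sum_{s\in\Zz}\varphi(s)e(sy)$ equals $2F_{2p}(y)-F_p(y)$, where
\[
F_m(y)=\sum_{s\in\Zz}\Bigl(1-\frac{|s|}{m}\Bigr)_+e(sy)
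=\frac1m\Bigl|\sum_{s=0}^{m-1}e(sy)\Bigr|^2\ge0
\]
is the Fej\'er kernel. Averaging $F_m$ over the points $y+k/p$, $0\le k<p$, retains only the terms with $p\mid s$. The result is $1$ for $m=p$, and at most $2$ for $m=2p$. Consequently
\begin{equation}\label{eq:V}
\frac1p\sum_{k=0}^{p-1}|V(y+k/p)|\le5
\qquad\text{for every }y\in\Rr.
\end{equation}

Now let $k$ run over $\{0,\ldots,p-1\}^d$. Detecting each of the $d-1$ congruences that define $\Lambda_g$ by a sum of $p$-th roots of unity, we get
\[
\chi_{\Lambda_g}(x)=p^{1-d}\sum_{k:\,p\mid k\cdot g}e(k\cdot x/p),
\qquad x\in\Zz^d.
\]
For $\theta\in\Rr^d$, the function $e_\theta(x)=e(\theta\cdot x)$ therefore satisfies
\[
\Delta_g(\Phi e_\theta)
=p^{1-d}\sum_{k\ne0:\,p\mid k\cdot g}\ \prod_{j=1}^dV(\theta_j+k_j/p).
\]
For fixed $k\ne0$, the proportion of $g$ with $p\mid k\cdot g$ is $0$ if $k_2=\ldots=k_d=0$, and $1/p$ otherwise. So \eqref{eq:V} yields
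\begin{equation}\label{eq:key}
\Ee|\Delta_g(\Phi e_\theta)|\le5^d
\qquad\text{for every }\theta\in\Rr^d.
\end{equation}

We turn to half-spaces. Let $I=\{0,\ldots,d\}$, and introduce the linear forms $L_0(x)=a\cdot x$ and $L_j(x)=x_j$ for $1\le j\le d$. Given $b=(b_0,\ldots,b_d)\in\Rr^{d+1}$, let $u_j$ be the characteristic function of $\{x:L_j(x)\le b_j\}$. For $J\subset I$, put
\[
S_J(g)=\sup_b\Bigl|\Delta_g\Bigl(\Phi\prod_{j\in J}u_j\Bigr)\Bigr|.
\]
On $\Zz^d$ we have
\[
\chi_B=\Phi\prod_{j=1}^d\bigl(\chi_{\{x_j\le n_j-1\}}-\chi_{\{x_j\le-1\}}\bigr).
\]
Multiplying by $u_0$ and expanding, we see that the supremum in Theorem~\ref{th:2} is at most $2^dS_I(g)$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\Ee S_J\le c_d(\log p)^d
\qquad\text{for every }J\subset I.
\end{equation}
We treat $J\ne I$ first, and then $J=I$.

\section{The Case of at Most $d$ Half-Spaces}\label{sec:4}

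At the integer points where $\Phi\ne0$, each $L_j$ takes integer values of modulus at most $H=4dp^2$. Let $q=2H+1$. For integers $|s|\le H$ and real $\beta$, Fourier inversion modulo $q$ gives
\[
\chi_{(-\infty,\beta]}(s)=\sum_{|h|\le H}\gamma_h(\beta)e(hs/q),
\qquad
\gamma_h(\beta)=\frac1q\sum_{|m|\le H,\ m\le\beta}e(-hm/q).
\]
Clearly $|\gamma_0(\beta)|\le1$. For $h\ne0$ the last sum is geometric, so that
\[
|\gamma_h(\beta)|\le\frac1{q|\sin(\pi h/q)|}\le\frac1{2|h|}\le\frac1{1+|h|}.
\]
These bounds do not involve $\beta$. Expanding each $u_j$ in this way, with $s=L_j(x)$, we obtain
\[
S_J(g)\le\sum_{h\in\{-H,\ldots,H\}^J}|\Delta_g(\Phi e_{\theta(h)})|\prod_{j\in J}\frac1{1+|h_j|},
\]
where $\theta(h)$ is defined by $\theta(h)\cdot x=q^{-1}\sum_{j\in J}h_jL_j(x)$. By \eqref{eq:key},
\[
\Ee S_J\le5^d\bigl(1+2\log(H+1)\bigr)^{\card(J)}.
\]
This proves \eqref{eq:goal} for $J\ne I$.

\section{The Case of $d+1$ Half-Spaces}\label{sec:5}

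Fix $b$. We claim that the vector $(u_0(x),\ldots,u_d(x))$ omits some value $(\varepsilon_0,\ldots,\varepsilon_d)\in\{0,1\}^{d+1}$.

Indeed, the values of $u_1,\ldots,u_d$ divide space into $2^d$ orthants with common vertex $v=(b_1,\ldots,b_d)$. On one of them, $a_j(x_j-b_j)\le0$ for $1\le j\le d$, and so $a\cdot x\le a\cdot v$. On the opposite one, $a\cdot x\ge a\cdot v$. If $a\cdot v\le b_0$, then $u_0$ is never $0$ on the first orthant. Otherwise $u_0$ is never $1$ on the second. This proves the claim.

At every $x$, then, some $u_j(x)$ equals $1-\varepsilon_j$. In other words,
\[
\prod_{j=0}^d\bigl(u_j-(1-\varepsilon_j)\bigr)=0.
\]
When multiplied out, this identity expresses $u_0u_1\ldots u_d$ as a combination of the products $\prod_{j\in J}u_j$ with $J\ne I$, with coefficients in $\{-1,0,1\}$. Multiply by $\Phi$, apply $\Delta_g$ and the triangle inequality, and take the supremum over $b$. The result is
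\[
S_I(g)\le\sum_{J\ne I}S_J(g).
\]
By Section~\ref{sec:4}, the bound \eqref{eq:goal} holds for $J=I$ too. Theorems \ref{th:2} and~\ref{th:1} are proved.\qed

\section{The Cubic Grid}\label{sec:6}

Let $M>1$ be an integer, let $n=2M+1$ and $N=n^d$, and consider the grid $\GGG=(2/n)\{-M,\ldots,M\}^d$. After rescaling, the auxiliary result \cite[Theorem~2]{CT} asserts that the left hand side of \eqref{eq:grid} below is at most $c_d(\log M)^d$. This is false for $d\ge3$, because
\begin{equation}\label{eq:grid}
\sup_{r\ge0}\int_{\Sigma_{d-1}}|D(\GGG;P_{\sigma,r})|\,\dd\sigma\ge\frac{n^{d-2}}{6d}.
\end{equation}

To prove \eqref{eq:grid}, we compare second moments. For every unit vector $\sigma$, the mean of $(t\cdot\sigma)^2$ is $\frac13$ over $Q$ and $\frac13(1-n^{-2})$ over $\GGG$. By central symmetry, the means of $(t\cdot\sigma)_+^2$ are half as large. Since $D(\GGG;P_{\sigma,r})=-D(\GGG;Q\setminus P_{\sigma,r})$, it follows that
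\[
\int_0^{\sqrt d}2rD(\GGG;P_{\sigma,r})\,\dd r
=N2^{-d}\int_Q(t\cdot\sigma)_+^2\,\dd t-\sum_{t\in\GGG}(t\cdot\sigma)_+^2
=\frac{n^{d-2}}6.
\]
Integrating over $\sigma$ and using $\int_0^{\sqrt d}2r\,\dd r=d$, we obtain \eqref{eq:grid}.

\begin{remarks}
(1) The first displayed estimate of \cite[Section~4]{CT} already fails for $d\ge3$. For suitable $r$ and an open set of directions, the hyperplane cuts a small corner off $Q$, and the section is a simplex with a facet in $t_1=1$. The projection of its surface measure to the first axis has a piecewise polynomial density with exactly one jump. At the frequency $(\rho,0,\ldots,0)$, the integral estimated there is thus at least of order $\rho^{-2}$, whereas the bound claimed is of order $\rho^{-d}(\log\rho)^{d-1}$.

(2) For $d=2$ the grid does satisfy the estimate, by the following classical argument; compare~\cite{BC}. By symmetry, assume that $0\le\sigma_1\le\sigma_2$. After dilation by $n/2$, the cutting line is $y=\beta-\alpha x$, where $\alpha=\sigma_1/\sigma_2\in[0,1]$. Divide the square into the columns $|x-j|\le\frac12$, $|j|\le M$. A column that the line crosses from side to side contributes $\psi(\beta-\alpha j)$ to the discrepancy, where $\psi(y)=\lfloor y\rfloor-y+\frac12$. These columns are consecutive. At most two others are cut, each contributing at most $1$ in modulus, and the rest contribute nothing.

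The inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter~2, Theorems 2.5 and~5.1]{KN} show that any family of at most $n$ real numbers $y_j$ satisfies
\[
\Bigl|\sum_j\psi(y_j)\Bigr|\le c+c\sum_{h=1}^n\frac1h\Bigl|\sum_je(hy_j)\Bigr|.
\]
Hence
\[
\sup_r|D(\GGG;P_{\sigma,r})|
\le c+c\sum_{h=1}^n\frac1h\min\Bigl\{n,\frac1{|\sin\pi h\alpha|}\Bigr\}.
\]
Each minimum has integral at most $c\log n$ over $0\le\alpha\le1$, and $\dd\sigma\le\dd\alpha$. The mean over directions is therefore at most $c(\log M)^2$.
\end{remarks}

\end{document}
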